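\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\db}{\bar\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}
\title[The sharp pseudo-holomorphic M. Riesz theorem]{The sharp M. Riesz theorem for pseudo-holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the M.~Riesz theorem for the equation $\db w=\alpha\bar w$ on the disk, for every $p\in(1,\infty)$ and every value of $\|\alpha\|_{L^2}$. It reduces to the constant of Pichorides when $\alpha=0$, and it is comparable to $p^*\exp(p^*\|\alpha\|_{L^2}^2/\pi)$, where $p^*=\max(p,p/(p-1))$. We then extend the theorem to coefficients in weak $L^2$, and find the exact threshold at which it fails. Both results apply to the Dirichlet problem for degenerate conductivity equations. The main tool is a form of the similarity principle which is dual to the anisotropic isoperimetric inequality.
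\end{abstract}
\maketitle

\section{Introduction}

Solutions of the equation
\begin{equation}\label{eq}
\db w=\alpha\bar w
\end{equation}
are called pseudo-holomorphic. Their theory was built by Bers and Vekua \cite{Bers,Vekua} for $\alpha\in L^r$ with $r>2$. In that range, the associated Hardy classes $G^p_\alpha$ on the unit disk were studied in \cite{BLRR,BFL}, following Musaev and Klimentov. Baratchart, Borichev and Chaabi \cite{BBC} reached the scale invariant exponent $r=2$. Their M.~Riesz theorem says that every real $\psi\in L^p$ on the circle, $1<p<\infty$, is the real part of the trace of some $w\in G^p_\alpha$, which is unique once the mean of its imaginary part is fixed.

The constant obtained in \cite{BBC} depends on the modulus of absolute continuity of $|\alpha|^2$, so it gives no control when $\alpha$ concentrates. For the inhomogeneous equation in the whole plane, Nachman, Regev and Tataru \cite[Theorem 1.1]{NRT} later proved by concentration compactness a non-explicit bound depending only on $\|\alpha\|_{L^2}$. They also treat a boundary value problem with $L^2$ data, with a constant depending on the coefficient. When $\alpha=0$, the best constant is $\cot(\pi/2p^*)$ by a theorem of Pichorides \cite{Pi}, found independently by Cole. Outside $L^2$, boundary value problems have been studied for coefficients with an isolated singular point, see \cite{Tu,Us}.

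In this paper we compute the best constant $R_p(A)$ under the condition $\|\alpha\|_{L^2}\le A$, for all $p$ and $A$. It is characterized by the property that an explicit convex set has area $A^2$. In particular,
\begin{gather}
R_2(A)=e^{2A^2/\pi}+\sqrt{e^{4A^2/\pi}-1},\label{R2}\\
\cot\Bigl(\frac{\pi}{2p^*}\Bigr)e^{p^*A^2/\pi}\le R_p(A)\le 3p^*e^{p^*A^2/\pi}.\label{Rp}
\end{gather}
The upper estimate concerns solutions whose holomorphic factor is real at the origin, and no other choice of solution gives a smaller constant. With the normalization of \cite{BBC}, we show that the best constant is the same for $p=2$. For $p\ne2$ we determine it only up to an absolute factor.

These sharp estimates lead beyond $L^2$. We prove that the M.~Riesz theorem holds whenever
\[
\limsup_{t\to\infty}\ t\,|\{|\alpha|>t\}|^{1/2}<\frac1{p^*}\sqrt{\frac\pi8},
\]
and that for every $p$ it can fail in the case of equality. This covers all the Lorentz spaces $L^{2,r}$, $r<\infty$, without restriction on size.

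Our method combines the superharmonic majorants of Pichorides with the freedom in the factorization $w=e^sF$: the boundary values of $s$ can be placed in any compact convex set of area $\|\alpha\|^2_{L^2}$.

Section~\ref{not} collects the facts we use. The factorization is proved in Section~\ref{sim}, and the best constant is found in Section~\ref{best}. Section~\ref{mean} deals with the normalization and the norm of \cite{BBC}, Section~\ref{weak} with weak $L^2$ coefficients, and Section~\ref{dir} with conductivity equations. Three auxiliary inequalities are proved in the appendix.

\section{Notations and preliminaries}\label{not}

We write $\D$ and $\T$ for the unit disk and circle, $\T_\rho=\rho\T$, and $w_\rho(z)=w(\rho z)$. Area or length of a set is denoted by $|\cdot|$. The mean of a function over $\T$ is $\av{\phi}$, and $\|\phi\|_p=\av{|\phi|^p}^{1/p}$. The conjugate function of $\phi$ is $\tilde\phi$. Traces of Sobolev functions keep the name of the function. Throughout,
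\[
1<p<\infty,\qquad q=p/(p-1),\qquad p^*=\max(p,q).
\]
The class $G^p_\alpha$ consists of the distributional solutions $w\in L^4_{loc}(\D)$ of \eqref{eq} such that
\[
\|w\|_{G^p_\alpha}^p:=\sup_{0<\rho<1}\frac1{2\pi}\int_{\T_\rho}|w|^p|dz|<\infty .
\]
For $\alpha\in L^2(\D)$ this is the class of \cite{BBC}. The trace $w_\T$ is the limit of $w_\rho$ in $L^p(\T)$ as $\rho\to1$.

For real $h\in W^{1/2,2}(\T)$, let $D(h)$ be the Dirichlet integral of the harmonic extension of $h$, and let $D(\cdot,\cdot)$ be the associated bilinear form. By Douglas' formula,
\begin{equation}\label{doug}
D(h)=\frac1{2\pi}\int_\T\int_\T\frac{|h(\xi)-h(\eta)|^2}{|\xi-\eta|^2}|d\xi||d\eta|.
\end{equation}
We shall use the following results.

\begin{itemize}
\item The Lebedev--Milin inequality (see \cite{OPS}):
\begin{equation}\label{LM}
\log\av{e^h}\le\av h+D(h)/4\pi .
\end{equation}
It implies that the Fej\'er means $h_n$ of $h$ satisfy $e^{\pm h_n}\to e^{\pm h}$ in every $L^r(\T)$, $r<\infty$. Note also that $D(h_n)\le D(h)$.

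\item Carleson's embedding theorem \cite[Chapters II and VI]{Ga}: for a positive measure $\mu$ on $\D$ and $F\in H^p$,
\begin{equation}\label{carl}
\int|F|^pd\mu\le C[\mu]\,\|F\|_p^p,\qquad [\mu]:=\sup_{a\in\D}\int\frac{1-|a|^2}{|1-\bar az|^2}\,d\mu(z),
\end{equation}
where $C$ is absolute.

\item For $\beta\in L^r(\D)$, $1<r<\infty$, there is a unique $s=S\beta\in W^{1,r}(\D)$ with $\db s=\beta$ whose trace is purely imaginary with zero mean. The real linear operator $S:L^r\to W^{1,r}$ is bounded \cite[Section 2]{BBC}. We associate with $\beta$ two real functions, $f$ on $\D$ and $h$ on $\T$, by
\begin{equation}\label{fh}
f=\re s,\qquad s=-i\tilde h\ \text{ on }\T,\qquad\av h=0.
\end{equation}
If $\beta\in L^2$, the Jacobian of $s$ has zero integral because $f\in W^{1,2}_0$. Hence $4\|\beta\|^2_{L^2}=\|\nabla f\|_{L^2}^2+\|\nabla\im s\|_{L^2}^2$, and by Dirichlet's principle
\begin{equation}\label{en}
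\|\nabla f\|_{L^2}^2+D(h)\le4\|\beta\|_{L^2}^2 .
\end{equation}

\item Let $\alpha\in L^2(\D)$. Every nonzero $w\in G^p_\alpha$ factors as
\begin{equation}\label{fac}
w=e^sF,\qquad s=S(\alpha\bar w/w),\qquad F\in H^p,
\end{equation}
and $w_\T=e^sF$ on $\T$. The map $w\mapsto F=:F[w]$, with $F[0]=0$, is continuous from $G^p_\alpha$ to $H^p$ \cite[Lemma 3.1, Theorem 5.1]{BBC}. For real $\psi\in L^p(\T)$ and $c\in\R$, the problem
\begin{equation}\label{pb}
w\in G^p_\alpha,\qquad\re w_\T=\psi,\qquad\av{\im w_\T}=c
\end{equation}
has exactly one solution \cite[Theorem 6.2]{BBC}.
\end{itemize}

In the notation \eqref{fh}, \eqref{fac}, the function $e^{-h}w_\T=e^{-h-i\tilde h}F$ belongs to $H^r$ for some $r>1$, and takes the value $F(0)$ at the origin. Therefore
\begin{equation}\label{rep}
\im w_\T=e^h\bigl(\tilde\phi+\im F(0)\bigr),\qquad \phi=e^{-h}\re w_\T .
\end{equation}
This reduction to a weighted conjugation operator comes from \cite{BBC}. Note that $h$ depends on $w$.

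\section{Similarity under a convex constraint}\label{sim}

\begin{prop}\label{area}
Let $\Omega\subset\C$ be nonempty, compact and convex. If $s\in W^{1,2}(\D)$ and $\|\db s\|_{L^2}^2\le|\Omega|$, there is $H\in H^2$ such that $s+H\in\Omega$ a.e.\ on $\T$.
\end{prop}

When $\Omega$ is a disk this is classical: it follows from Nehari's theorem, and it is close to Alexander's area estimate \cite{AS}. Duality between analytic approximation and the Euclidean isoperimetric inequality is the theme of \cite{GK}.

\begin{proof}
Set $n(\zeta)=\max_{\lambda\in\Omega}\re(\lambda\zeta)$. Let $G$ be a polynomial with $G(0)=0$, and write $G=izg'$. The curve $g(\T)$ encloses the signed area $\|g'\|^2_{L^2(\D)}$. By Stokes' formula, the Schwarz inequality and Lemma~\ref{wulff},
\[
2\pi\re\av{sG}=\re\Bigl(2i\int_\D g'\,\db s\Bigr)\le2|\Omega|^{1/2}\|g'\|_{L^2(\D)}\le2\pi\av{n(G)} .
\]
The functional $G\mapsto\av{n(G)}$ is sublinear and continuous on $L^1(\T)$, viewed as a real space. The Hahn--Banach theorem gives $\lambda\in L^\infty(\T)$ such that $\re\av{\lambda G}\le\av{n(G)}$ for all $G\in L^1(\T)$, and $\re\av{\lambda G}=\re\av{sG}$ for the polynomials above. The first property and convexity force $\lambda\in\Omega$ a.e. The second means that $\lambda-s\in H^2$.
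\end{proof}

\section{The best constant for generalized conjugation}\label{best}

For $p\ge2$ and $R\ge\cot(\pi/2p)$, write $b=R^pt^{p-1}$ and put
\[
\mathcal A_p(R)=\frac2{pq}\int_0^\infty\bigl(\arctan b-(p-1)\arctan t\bigr)_+\Bigl(\frac1{1+t^2}-\frac1{1+b^2}\Bigr)\frac{dt}t .
\]
We shall see that $\mathcal A_p$ increases continuously from $0$ to $\infty$. For $1<p<\infty$ and $A\ge0$, we define $R_p(A)$ by
\[
\mathcal A_{p^*}\bigl(R_p(A)\bigr)=A^2 .
\]

\begin{thm}\label{main}
Let $1<p<\infty$ and $A\ge0$.
\begin{itemize}
\item[(i)] If $\|\alpha\|_{L^2(\D)}\le A$, then every $w\in G^p_\alpha$ with $F[w](0)\in\R$ satisfies
\begin{equation}\label{riesz}
\|\im w_\T\|_p\le R_p(A)\,\|\re w_\T\|_p .
\end{equation}
Every real $\psi\in L^p(\T)$ equals $\re w_\T$ for such a $w$.
\item[(ii)] If $0<R'<R_p(A)$, there are $\alpha$ with $\|\alpha\|_{L^2(\D)}=A$ and a real $\psi\in L^p(\T)$ such that $\|\im w_\T\|_p>R'\|\psi\|_p$ for all $w\in G^p_\alpha$ with $\re w_\T=\psi$.
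\end{itemize}
\end{thm}

We first construct the convex set to which Proposition~\ref{area} will be applied.

\subsection{A family of convex lenses}
In this subsection $p\ge2$ and $R>\cot(\pi/2p)$. For $0\le\theta<\pi/2$, put $t=\tan\theta$, $b=R^pt^{p-1}$, and
\[
\lambda(\theta)=x+iy=\frac1p\log(1+ib)-\frac1q\log(1+it),\qquad \chi(\theta)=\theta+\arctan b .
\]
If $p=2$, these functions extend continuously to $\theta=\pi/2$. We have $py=\arctan b-(p-1)\theta$ and
\begin{equation}\label{dl}
\frac{d\lambda}{dt}=\frac iq\,\frac{b/t-1}{(1+ib)(1+it)},\qquad
t\frac{dx}{dt}=\frac1q\Bigl(\frac1{1+t^2}-\frac1{1+b^2}\Bigr).
\end{equation}

\begin{lem}\label{lens}
The set $\{y>0\}$ is an interval $(\theta_0,\theta_1)$ with $\theta_0<\pi/2p<\theta_1\le\pi/(2p-2)$, and $b>t$ for $\theta>\theta_0$. The arc $\lambda([\theta_0,\theta_1])$ and its reflection in $\R$ bound a compact convex set $\Omega\subset\{|\im\lambda|\le\pi/2p\}$ of area $\mathcal A_p(R)$. The function $\mathcal A_p$ is an increasing homeomorphism of $[\cot(\pi/2p),\infty)$ onto $[0,\infty)$, and \eqref{R2}, \eqref{Rp} hold.
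\end{lem}

\begin{proof}
We have $y>0$ if and only if $0<(p-1)\theta<\pi/2$ and
\[
R^p>k(\theta):=\tan((p-1)\theta)/\tan^{p-1}\theta .
\]
If $p=2$, then $k\equiv1$. If $p>2$, then $k$ tends to $\infty$ at both ends of this range, and $k'$ has the sign of
\[
\sin2\theta-\sin(2(p-1)\theta)=-2\cos (p\theta)\sin((p-2)\theta) .
\]
So $k$ decreases to $k(\pi/2p)=\cot^p(\pi/2p)$ and then increases. This gives the interval. On it $\arctan b>\theta$, and since $b/t$ is nondecreasing, $b>t$ for all $\theta>\theta_0$.

By \eqref{dl}, the tangent to the arc has argument $\pi/2-\chi(\theta)$, which decreases within $(-\pi/2,\pi/2)$. Thus the arc is the graph of a concave function vanishing at both ends, and $\Omega$ is convex. Clearly $y\le\pi/2p$ and $|\Omega|=2\int y_+\,dx=\mathcal A_p(R)$.

If $p=2$, the map $\lambda\mapsto e^{2\lambda}$ sends $\Omega$ onto the disk $K$ with diameter $[1,R^2]$. Hence
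\[
|\Omega|=\frac14\int_K|\zeta|^{-2}=\frac\pi2\log\frac{R+R^{-1}}2,
\]
which gives \eqref{R2} and the remaining assertions.

Let $p>2$. As $R$ decreases to $\cot(\pi/2p)$, the interval shrinks to a point, so $|\Omega|\to0$. We have $R\,\partial_R\lambda=ib/(1+ib)$, and $y$ vanishes at the endpoints. An integration by parts gives
\[
R\mathcal A_p'(R)=2R\int_{\theta_0}^{\theta_1}(\partial_Ry\,\partial_\theta x-\partial_Rx\,\partial_\theta y)\,d\theta
=\frac2q\int_{\theta_0}^{\theta_1}\frac{b(b-t)}{1+b^2}\,d\theta\in\Bigl(0,\frac\pi p\Bigr).
\]
This proves monotonicity and the left inequality in \eqref{Rp}.

Finally, let $R\ge p$ and consider $R^{-q}\le t\le1/p$. There $b\ge1>t$, and
\[
py\ge\frac\pi2-\frac1b-pt,\qquad0\le dx\le\frac{dt}{qt}=\frac{db}{pb}.
\]
The increment of $x$ over this range is at least $\log(R/p)-1/3$. Hence
\[
\frac p2\,|\Omega|\ge\frac\pi2\Bigl(\log\frac Rp-\frac13\Bigr)-\frac1p-\frac1q\ge\frac\pi2\log\frac R{3p}.
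\]
So $\mathcal A_p$ is unbounded, and the right inequality in \eqref{Rp} holds.
\end{proof}

Let $\varphi$ be the even $\pi$-periodic function equal to $\cos(\min(p\theta,\pi))$ on $[0,\pi/2]$, and set
\[
\Phi(re^{i\theta})=r^p\varphi(\theta),\qquad V(\zeta)=|\re\zeta|^p-R^p|\im\zeta|^p .
\]
The function $\Phi$ is of the type used by Pichorides. It is $C^1$, harmonic in two sectors and equal to $-|\zeta|^p$ elsewhere, so it is superharmonic.

\begin{lem}\label{major}
We have $V(\zeta)\le\Phi(e^\lambda\zeta)$ for all $\zeta\in\C$ and $\lambda\in\Omega$. Equality holds if $\lambda=\lambda(\theta)$ and $\arg\zeta=\theta\in[\theta_0,\theta_1]$.
\end{lem}

\begin{proof}
The number $e^{p\lambda(\theta)+ip\theta}=(1+ib)(1+it)\cos^p\theta$ has real part $V(e^{i\theta})$, and $p(y+\theta)=\chi(\theta)\in[0,\pi]$. This gives the equality. Together with \eqref{dl}, it also gives
\begin{equation}\label{dtau}
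\frac{d}{d\tau}e^{p\lambda(\tau)}=i\,m(\tau)e^{-ip\tau},
\end{equation}
where $m$ is real, and positive on $(\theta_0,\pi/2)$.

To prove the inequality, we may take $\zeta=e^{i\theta}$ with $|\theta|\le\pi/2$. By the minimum principle in $\lambda$ and by symmetry, we may take $\lambda=\lambda(\tau)=x+iy$ with $\tau\in[\theta_0,\theta_1]$. Since $\varphi(\theta+y)\ge\varphi(|\theta|+y)$, we may take $\theta\ge0$. Since $V(e^{i\theta})$ decreases on $[0,\pi/2]$ and $\varphi\ge\varphi(\pi/p)$, we may take $\theta+y\le\pi/p$. It is therefore enough to show that
\[
V(e^{i\theta})\le\re e^{p\lambda(\tau)+ip\theta},\qquad0\le\theta\le\pi/p,\quad\theta_0\le\tau\le\pi/p .
\]
By \eqref{dtau}, the $\tau$-derivative of the right side is $m(\tau)\sin (p(\tau-\theta))$. So the minimum occurs at $\tau=\max(\theta,\theta_0)$, and we are done if $\theta\ge\theta_0$.

On $(0,\theta_0)$ we have $-\pi/2<p\im\lambda(\theta)\le0$. By \eqref{dtau} again,
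\[
\frac d{d\theta}\,\frac{V(e^{i\theta})}{\cos p\theta}=-\frac{p\im e^{p\lambda(\theta)}}{\cos^2p\theta}\ge0
\]
there. As $\lambda(\theta_0)$ is real, we get $V(e^{i\theta})\le e^{p\lambda(\theta_0)}\cos p\theta$ for $\theta\le\theta_0$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\subsubsection{The upper bound}
We claim that if $h$ and $\phi$ are real, $D(h)\le4A^2$ and $e^h\phi\in L^p(\T)$, then
\begin{equation}\label{wt}
\|e^h\tilde\phi\|_p\le R_p(A)\,\|e^h\phi\|_p .
\end{equation}
Trigonometric polynomials are dense in $L^p(e^{ph})$, which embeds in $L^r$ for $1<r<p$. So we may assume that $\phi$ is a trigonometric polynomial, and then, using Fej\'er means, that $h$ is one too. By duality, which changes $(p,h)$ into $(q,-h)$, it suffices to treat $p\ge2$.

Fix $R>R_p(A)$ and let $\Omega$ be the corresponding lens. The harmonic extension of $h$ satisfies $\|\db h\|_{L^2}^2=D(h)/4\le|\Omega|$. Proposition~\ref{area} gives $H$ with $H-h\in\Omega$ on $\T$. In particular $H\in H^\infty$ and $|\im H(0)|\le\pi/2p$. Let $Q$ be the polynomial equal to $\tilde\phi-i\phi$ on $\T$. By Lemma~\ref{major} and superharmonicity,
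\[
\|e^h\tilde\phi\|_p^p-R^p\|e^h\phi\|_p^p=\av{V(e^hQ)}\le\av{\Phi(e^HQ)}\le\Phi\bigl(e^{H(0)}Q(0)\bigr).
\]
Since $Q(0)\in i\R$, the number $e^{H(0)}Q(0)$ is zero or makes an angle at least $\pi/2-\pi/2p\ge\pi/2p$ with $\R$. So the right side is nonpositive, and \eqref{wt} follows on letting $R$ decrease to $R_p(A)$.

Inequality \eqref{riesz} now follows from \eqref{en}, \eqref{rep} and \eqref{wt}.

Given $\psi$, let $w_0$ and $w_1$ solve \eqref{pb} with data $(\psi,0)$ and $(0,1)$. The functional $J(w)=\im F[w](0)$ is continuous, and $J(tw)=tJ(w)$ for real $t$. By \eqref{rep}, $J(w_1)\ne0$. Since $J(w_0+tw_1)/t\to J(w_1)$ as $t\to\pm\infty$, the function $J(w_0+tw_1)$ vanishes for some $t$. This proves (i).

\subsubsection{Sharpness}
Let $\Pi$ be the upper half-plane and $\mathcal H$ the Hilbert transform on $\R$. We first find a real harmonic function $h$ on $\Pi$, continuous on $\overline\Pi\cup\{\infty\}$, such that
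\begin{equation}\label{line}
\int_\Pi|\nabla h|^2=4A^2,\qquad\|e^h\mathcal He^{-h}\|_{L^p(\R)\to L^p(\R)}\ge R_p(A).
\end{equation}
For $A=0$ this is in \cite{Pi}. So let $A>0$ and, by duality, $p\ge2$. Take $R=R_p(A)$, and let $g$ map $\Pi$ conformally onto the interior of $\Omega$, with $g(0)=\lambda(\theta_0)$ and $g(\infty)=\lambda(\theta_1)$. For $\xi>0$ we have
\[
g(-\xi)=\overline{g(\xi)}=\lambda(\theta(\xi)),
\]
where $\theta(\xi)$ is increasing. As $\partial\Omega$ is rectifiable, $G:=ig'$ lies in $H^1(\Pi)$, and $\int_\R G=0$.

For $r>1$ we have $\re g(rz)\ge\re g(z)$ on $\R$, hence on $\Pi$. So $\re(zg')\ge0$, and $G=(zg')(i/z)$ omits $(-\infty,0]$. By \eqref{dl}, its principal argument equals $\pm\chi(\theta(\xi))$ at $\pm\xi$, for a.e.\ $\xi>0$. Thus $\zeta:=e^{-\bar g}G^{1/p}$ has argument $\pm\theta(\xi)$ there. The equality case of Lemma~\ref{major} gives $V(\zeta)=\re G$ a.e.\ on $\R$, so that
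\[
\|\re\zeta\|_{L^p(\R)}=R\,\|\im\zeta\|_{L^p(\R)} .
\]
Now $\zeta=e^h\cdot e^gG^{1/p}$ with $h=-2\re g$ and $e^gG^{1/p}\in H^p(\Pi)$. Since $\int_\Pi|\nabla h|^2=4|\Omega|$, we obtain \eqref{line}.

Choose a real $\phi\in C_c^\infty(\R)$ and $T>0$ with
\begin{equation}\label{strict}
\|e^h\mathcal H\phi\|_{L^p(-T,T)}>R'\|e^h\phi\|_{L^p(\R)} .
\end{equation}
Let $Q\in H^\infty(\Pi)$ have boundary values $\phi+i\mathcal H\phi$, and put
\[
M_n(z)=in\frac{1-z}{1+z},\qquad w_n=(e^hQ)\circ M_n,\qquad\alpha_n=\frac{\db w_n}{\bar w_n}.
\]
Then $w_n\in G^p_{\alpha_n}$, and $\|\alpha_n\|_{L^2}=A$ by conformal invariance. Let $\psi_n=\re w_n$ on $\T$ and $I_n=M_n^{-1}([-T,T])$. The map $M_n$ sends normalized arclength to $n\,d\xi/\pi(n^2+\xi^2)$. Hence $\|w_n\|_p=O(n^{-1/p})$, and by \eqref{strict} there is $\varepsilon>0$ such that
\begin{equation}\label{gap}
\|1_{I_n}\im w_n\|_p\ge R'\|\psi_n\|_p+\varepsilon n^{-1/p}\qquad\text{for large }n.
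\end{equation}

Suppose that for each $n$ some $w_n+w_n'\in G^p_{\alpha_n}$ has real part $\psi_n$ on $\T$ and imaginary part of norm at most $R'\|\psi_n\|_p$. Then $\|w_n'\|_p=O(n^{-1/p})$. By \eqref{rep} and \eqref{en}, the trace of $w_n'$ is $ic_ne^{k_n}$, with $\av{k_n}=0$ and $D(k_n)\le4A^2$. By \eqref{LM} and Jensen's inequality, $\|w_n'\|_{2p}\le e^{2pA^2/\pi}\|w_n'\|_p$. Since $|I_n|\to0$, H\"older's inequality gives $\|1_{I_n}w_n'\|_p=o(n^{-1/p})$. This contradicts \eqref{gap}, and proves (ii).\qed

\section{Solutions with prescribed mean}\label{mean}

We now give the optimal form, up to an absolute factor, of the estimate in \cite[Theorem 6.2]{BBC}.

\begin{thm}\label{hardy}
Let $\|\alpha\|_{L^2(\D)}\le A$. The solution of \eqref{pb} satisfies
\begin{equation}\label{full}
\|w\|_{G^p_\alpha}\le C\,e^{p^*A^2/\pi}\bigl(p^*\|\psi\|_p+|c|\bigr),
\end{equation}
where $C$ is absolute. If $c=0$, then
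\begin{equation}\label{zero}
\|\im w_\T\|_p\le(1+2e/p^*)\,R_p(A)\|\psi\|_p ,
\end{equation}
and for $p=2$ the factor $1+2e/p^*$ can be omitted.
\end{thm}

Since $\cot(\pi/2p^*)\ge p^*/2$, Theorem~\ref{main}(ii) and \eqref{Rp} show that \eqref{full} fails with $C<1/2$, for every $p$ and every $A$.

\begin{proof}
Assume $w\not\equiv0$, use the notation \eqref{fh}--\eqref{rep}, and put $E=\exp(p^*D(h)/4\pi)$. Taking means in \eqref{rep}, we get
\[
\av{e^h}\im F(0)=c+\av{\psi\,e^{-h}\widetilde{e^h}} .
\]
We have $\av{e^h}\ge1$, and $\|e^h\|_p\le E$ by \eqref{LM}. Together with Lemma~\ref{prod}, this yields
\[
\|e^h\|_p\,|\im F(0)|\le E\,(|c|+e\|\psi\|_p).
\]
By \eqref{en} and \eqref{Rp}, $E\le2R_p(A)/p^*$. So \eqref{zero} follows from \eqref{rep} and \eqref{wt}.

Applying \eqref{wt} and \eqref{Rp} with $D(h)/4$ in place of $A^2$, we also get
\[
\|F\|_p=\|w_\T\|_p\le E\,(5p^*\|\psi\|_p+|c|).
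\]
Since $|w|=e^f|F|$, Lemma~\ref{mult} applied to $pf$ and \eqref{carl} give
\[
\|w\|_{G^p_\alpha}\le C\exp\bigl(p\|\nabla f\|^2_{L^2}/8\pi\bigr)\|F\|_p .
\]
These two estimates and \eqref{en} prove \eqref{full}.

Finally, let $p=2$ and $c=0$. We use the classical link between conjugation and the angle between past and future \cite[Chapter IV]{Ga}. Put $N=\|e^h\|_2\ge1$, and let $X$ be the Hilbert space $L^2(e^{2h})/\C$. By \eqref{rep}, $\|\tilde\phi\|_X$ is the distance in $L^2(\T)$ from $\im w_\T$ to $\C e^h$. As $\im w_\T$ is orthogonal to constants,
\[
\|\tilde\phi\|_X\ge\|\im w_\T\|_2\,\av{e^h}/N\ge\|\im w_\T\|_2/N .
\]
Let $\kappa_n$ be the cosine of the angle in $X$ between the spans of $z,\dots,z^n$ and of $\bar z,\dots,\bar z^n$, and let $\kappa=\lim\kappa_n$. Let $\Delta_n$ be the Toeplitz determinant of order $n$ of $e^{2h}$. Each family has Gram determinant $\Delta_{n+1}/\Delta_1$ in $X$, and their union has Gram determinant $\Delta_{2n+1}/\Delta_1$. Thus $\Delta_1\Delta_{2n+1}/\Delta_{n+1}^2$ is the product of the squared sines of the principal angles, and it is at most $1-\kappa_n^2$.

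Here $\Delta_1=N^2$, and $\Delta_n\to e^{D(h)/\pi}=E^2$ by the strong Szeg\H o theorem in Ibragimov's form \cite[Chapter 6]{Si}. So $1-\kappa^2\ge N^2/E^2\ge E^{-2}$. Splitting $\phi$ into its analytic and anti-analytic parts (first for trigonometric polynomials), we conclude that
\[
\|\im w_\T\|_2\le N\sqrt{\frac{1+\kappa}{1-\kappa}}\,\|\phi\|_X\le E(1+\kappa)\|\psi\|_2\le\bigl(E+\sqrt{E^2-1}\bigr)\|\psi\|_2 .
\]
By \eqref{R2}, the last constant is at most $R_2(A)$.
\end{proof}

\section{Coefficients of weak type}\label{weak}

For measurable $\alpha$ on $\D$, set
\[
\ell(\alpha)=\limsup_{t\to\infty}\ t\,|\{|\alpha|>t\}|^{1/2}.
\]
This quantity is finite exactly on $L^{2,\infty}(\D)$, and it vanishes on $L^{2,r}(\D)$ for $r<\infty$.

\begin{thm}\label{wk}
Let $1<p<\infty$. If $\ell(\alpha)<\sqrt{\pi/8}/p^*$, then every $w\in G^p_\alpha$ has a trace $w_\T$. Problem \eqref{pb} has a unique solution for all real $\psi\in L^p(\T)$ and $c\in\R$, and
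\begin{equation}\label{apr}
\|w\|_{G^p_\alpha}\le C(\|\psi\|_p+|c|).
\end{equation}
There is $\alpha$ with $\ell(\alpha)=\sqrt{\pi/8}/p^*$ for which unique solvability fails.
\end{thm}

The hypothesis means that, for some $P>p^*$ and $t_0\ge1$,
\begin{equation}\label{tail}
|\{|\alpha|>t\}|\le\frac{\pi}{8P^2t^2},\qquad t\ge t_0 .
\end{equation}
We fix $\kappa=(p^*+P)/2$. All constants in this section, including the one in \eqref{apr}, depend only on $p$, $P$ and $t_0$.

\begin{lem}\label{exp}
Assume \eqref{tail}. Let $|\beta|\le|\alpha|$, and let $f,h$ be given by \eqref{fh}.
\begin{itemize}
\item[(i)] For each arc $I\subset\T$ there is $c_I\in\R$ with $\int_Ie^{\kappa|h-c_I|}\le C|I|$.
\item[(ii)] For $0<\rho<1$, the measure $\mu=e^{\kappa|f|}|dz|$ on $\T_\rho$ satisfies $[\mu]\le C$.
\item[(iii)] $\int_\D e^{2\kappa|f|}\le C$.
\end{itemize}
\end{lem}

\begin{proof}
Given $\delta\in(0,1]$ and $t\ge1$, write $\beta=\beta_0+\beta_1+\beta_2$ according as $|\alpha|$ lies in $[0,1/\delta]$, in $(1/\delta,e^{Pt}/\delta]$, or beyond. Let $f_j,h_j$ correspond to $\beta_j$. Integrating \eqref{tail}, we find
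\begin{gather*}
\|\beta_0\|_{L^4}\le C\delta^{-1/2},\qquad\|\beta_1\|_{L^{3/2}}^3\le C\delta,\qquad\|\beta_2\|^3_{L^{3/2}}\le C\delta e^{-Pt},\\
\|\nabla f_1\|_{L^2}^2+D(h_1)\le4\|\beta_1\|_{L^2}^2\le\pi t/P+C .
\end{gather*}
The functions $f_0$ and $h_0$ do not depend on $t$. By the Sobolev embedding and Privalov's theorem, their $C^{1/2}$ norms are at most $C\delta^{-1/2}$. The trace maps $W^{1,3/2}(\D)$ into $L^3(\T_\rho)$ uniformly in $\rho\in(0,1]$ \cite[Lemma 8.7]{BBC}. With the classical M.~Riesz theorem, this gives
\begin{equation}\label{small}
\|h_1\|_3^3\le C\delta,\qquad\int_\T|h_2|^3+\int_{\T_\rho}|f_2|^3\le C\delta e^{-Pt}.
\end{equation}

(i) Let $I$ have center $\xi$ and length $2\pi\delta$. Put $c_I=h_0(\xi)$, and let $\omega$ be harmonic measure at $(1-\delta)\xi$. Its density is at most $C/\delta$ on $\T$, and at least $1/(C\delta)$ on $I$. By \eqref{small}, $|\int h_1d\omega|\le C$. By \eqref{LM} and conformal invariance,
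\[
\int e^{\pm2Ph_1}d\omega\le Ce^{P^2D(h_1)/\pi}\le Ce^{Pt}.
\]
Hence $|I\cap\{|h_1|>t\}|\le C\delta e^{-Pt}$. With \eqref{small} we get
\[
|I\cap\{|h-c_I|>t+C\}|\le C|I|e^{-Pt},
\]
and (i) follows by integration in $t$.

(ii) Take $\delta=1-\rho$. Then $|f_0|\le C$ on $\T_\rho$, because $f_0$ vanishes on $\T$. For a set $B$, let $[B]$ denote $[\mu]$ for arclength $\mu$ on $B\cap\T_\rho$. Lemma~\ref{mult}, applied to $\pm4Pf_1$, gives $[\{|f_1|>t\}]\le Ce^{-2Pt}$. The kernel in \eqref{carl} is at most $1/\delta$ on $\T_\rho$, so $[\{|f_2|>1\}]\le Ce^{-Pt}$ by \eqref{small}. Thus $[\{|f|>t+C\}]\le Ce^{-Pt}$, and we integrate again.

(iii) Take $\delta=1$, so that $|f_0|\le C$. Moser's inequality $\int_\D\exp(4\pi f_1^2/\|\nabla f_1\|_{L^2}^2)\le C$ \cite{Mo} gives $|\{|f_1|>t\}|\le Ce^{-4Pt}$. The embedding $W^{1,3/2}\subset L^6$ gives $|\{|f_2|>1\}|\le Ce^{-2Pt}$. We conclude as before.
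\end{proof}

\begin{proof}[Proof of Theorem \ref{wk}]
With Lemma~\ref{exp} at hand, we can follow the scheme of \cite{BBC}.

\emph{Factorization.} Let $w\in L^4_{loc}$ solve \eqref{eq}, and put $s=S(\alpha\bar w/w)$, where $\bar w/w=0$ at zeros of $w$. Since $\alpha\in L^r$ for all $r<2$, we have $w\in W^{1,r}_{loc}$ for all $r<4/3$. By Lemma~\ref{exp}(iii), $e^{\pm s}\in L^{2\kappa}$ with $2\kappa>4$, whence $e^{\pm s}\in W^{1,4/3}$. The Leibniz rule therefore applies to $F=e^{-s}w$, and shows that $F$ is holomorphic.

\emph{Traces.} As $\rho\to1$, we have $s_\rho\to s$ in $W^{1,3/2}(\D)$, hence in measure on $\T$. By Lemma~\ref{exp}(ii), $e^{\pm s_\rho}$ stays bounded in $L^\kappa(\T)$. If $w\in G^p_\alpha$, then $F\in H^1$ by H\"older's inequality, and $F\in L^p(\T)$ by Fatou's lemma. So $F\in H^p$. Conversely, Lemma~\ref{exp}(ii) and \eqref{carl} give
\begin{equation}\label{conv}
\sup_{0<\rho<1}\int_{\T_\rho}|e^sF|^p|dz|\le C\|F\|_p^p\qquad\text{for all }F\in H^p .
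\end{equation}
The convergence $(e^sF)_\rho\to e^sF$ in $L^p(\T)$ holds for polynomials $F$, as $\kappa>p$. By \eqref{conv}, it holds for all $F\in H^p$.

\emph{The estimate and uniqueness.} By Lemma~\ref{exp}(i), $e^{-h}\in L^\kappa(\T)$ with $\kappa>q$, so \eqref{rep} is valid. The same lemma bounds the Muckenhoupt $A_p$ constant of $e^{ph}$, and hence $\|e^h\|_p$, since $\av h=0$. The Hunt--Muckenhoupt--Wheeden theorem \cite[Chapter VI]{Ga} yields $\|e^h\tilde\phi\|_p\le C\|\psi\|_p$. Taking means in \eqref{rep}, we get $|\im F(0)|\le|c|+C\|\psi\|_p$. This bounds $\|F\|_p=\|w_\T\|_p$, and \eqref{conv} gives \eqref{apr}. Uniqueness follows by linearity.

\emph{Existence.} Let $w_n=e^{s_n}F_n$ solve \eqref{pb} for the coefficient $\alpha1_{\{|\alpha|\le n\}}$. By the preceding step, $(F_n)$ is bounded in $H^p$. Pass to a subsequence such that $F_n\to F$ weakly in $H^p$, and $\db s_n\to\beta$ weakly in $L^{3/2}$. Then $|\beta|\le|\alpha|$. By compactness we may assume that $s_n\to s=S\beta$ a.e.\ on $\D$ and on $\T$. By Lemma~\ref{exp}(iii), $w_n\to w=e^sF$ in $L^4_{loc}$, so $w$ solves \eqref{eq}. By \eqref{conv}, $w\in G^p_\alpha$. Since $|e^{s_n}|=1$ on $\T$, the traces of $w_n$ converge weakly to $w_\T$, so $w$ solves \eqref{pb}.

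\emph{The threshold.} We define $w$ below and put $\alpha=\db w/\bar w$. In both cases $\alpha$ is bounded away from the point $1$, and $|\alpha(z)|\sim1/(2p^*|1-z|)$ as $z\to1$. Hence $\ell(\alpha)=\sqrt{\pi/8}/p^*$.

If $p\le2$, take
\[
w(z)=\frac{1+z}{1-z}\cdot\frac{|1-z|^{1/q}}{\log(3/|1-z|)} .
\]
For $\xi\in\T$, $|w(\rho\xi)|$ is dominated by $C|1-\xi|^{-1/p}/\log(3/|1-\xi|)$, which lies in $L^p(\T)$. The trace of $w$ is purely imaginary and odd. So $w$ is a nonzero solution of \eqref{pb} with zero data.

If $p>2$, take $w(z)=i|1-z|^{-1/p}$, which lies in $G^2_\alpha$ but not in $G^p_\alpha$. The first part of the theorem applies with exponent $2$, so $w$ is the only element of $G^2_\alpha\supset G^p_\alpha$ with its data $(0,c)$. Thus \eqref{pb} has no solution for these data.
\end{proof}

\section{Dirichlet problem for degenerate conductivities}\label{dir}

Let $\log\sigma\in W^{1,1}(\D)$ be real with $\ell(\nabla\log\sigma)<\infty$. By a solution of $\operatorname{div}(\sigma\nabla u)=0$ we mean a real $u\in W^{1,1}_{loc}(\D)$ for which there is a real $v\in W^{1,1}_{loc}(\D)$ with
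\[
\nabla v=\sigma(-\partial_yu,\partial_xu),\qquad w:=\sigma^{1/2}u+i\sigma^{-1/2}v\in L^4_{loc}(\D).
\]
Then $\sigma^{1/2}|\nabla u|=\sigma^{-1/2}|\nabla v|=(|\nabla u||\nabla v|)^{1/2}$ is locally integrable. So we may differentiate $w$, and we find that it solves \eqref{eq} with $\alpha=\frac12\db\log\sigma$. Note that $|\alpha|=\frac14|\nabla\log\sigma|$. The next result extends \cite[Theorem 7.1]{BBC} and makes its constant explicit.

\begin{thm}
Let $1<p<\infty$ and $\ell(\nabla\log\sigma)<\sqrt{2\pi}/p^*$. For each real $\psi\in L^p(\T)$, the equation $\operatorname{div}(\sigma\nabla u)=0$ has a unique solution such that $(\sigma^{1/2}u)_\rho\to\psi$ in $L^p(\T)$. Moreover,
\[
\sup_{0<\rho<1}\Bigl(\int_{\T_\rho}|u|^p\sigma^{p/2}|dz|\Bigr)^{1/p}\le K\|\psi\|_p
\]
with $K$ independent of $\psi$. If $\log\sigma\in W^{1,2}(\D)$, one can take
\[
K=Cp^*\exp\bigl(p^*\|\nabla\log\sigma\|_{L^2}^2/16\pi\bigr),
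\]
where $C$ is absolute.
\end{thm}

\begin{proof}
Since $\frac12\log\sigma-S\alpha$ is holomorphic, $\sigma^{\pm1/2}\in L^{2\kappa}_{loc}\cap W^{1,4/3}_{loc}$. Let $w$ solve \eqref{pb} with $c=0$. As in the factorization step above, the Leibniz rule applies to $u=\sigma^{-1/2}\re w$ and $v=\sigma^{1/2}\im w$, and shows that $u$ is a solution. The bounds follow from Theorems~\ref{wk} and~\ref{hardy}.

Suppose now that $u$ is a solution with $\psi=0$. For $\rho<1$, add to $v$ a constant so that $\av{\im w_\rho}=0$. The function $w_\rho$ solves \eqref{eq} with coefficient $\rho\alpha_\rho$, which satisfies \eqref{tail} with the same $P$ and $t_0$. It belongs to $G^p_{\rho\alpha_\rho}$ by the factorization of $w$ and Lemma~\ref{exp}(ii). By \eqref{apr}, its norm there is at most $C\|(\sigma^{1/2}u)_\rho\|_p$, which tends to $0$ as $\rho\to1$. Hence $u=0$.
\end{proof}

\section{Appendix}

\subsection{The anisotropic isoperimetric inequality}
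We need Wulff's inequality for curves that may intersect themselves.

\begin{lem}\label{wulff}
Let $\Omega$ be nonempty, compact and convex, and let $n(\zeta)=\max_{\lambda\in\Omega}\re(\lambda\zeta)$. If a closed $C^1$ curve $\gamma$ encloses the signed area $a\ge0$, then
\[
L(\gamma):=\int n(\gamma'(t))\,dt\ge2(a|\Omega|)^{1/2}.
\]
\end{lem}

\begin{proof}
By approximation we may take $\gamma$ to be a polygon. If it is convex and positively oriented, $L/2$ is its mixed area with a congruent copy of $\Omega$, and the claim is Minkowski's inequality \cite{Sc}. If it is simple and positively oriented, passing to its convex hull does not decrease $a$, and does not increase $L$ because $n$ is sublinear.

A general polygon splits into finitely many simple loops and doubly traversed segments. Both $L$ and $a$ are additive, and $L\ge0$ on each piece by sublinearity. We sum over the positively oriented loops and use subadditivity of the square root.
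\end{proof}

\subsection{A product inequality of Lebedev--Milin type}
In the next lemma, the energy $D(h)$ is counted only once for the two factors.

\begin{lem}\label{prod}
For real $h\in W^{1/2,2}(\T)$,
\[
\|e^h\|_p\,\|e^{-h}\widetilde{e^h}\|_q\le e\,\av{e^h}\exp\bigl(p^*D(h)/4\pi\bigr).
\]
\end{lem}

\begin{proof}
We may assume that $h$ is a trigonometric polynomial and $\av{e^h}=1$. Write $e^h+i\widetilde{e^h}=e^{a+i\theta}$ with $|\theta|<\pi/2$. Then $\av a=0$ and $\theta=\tilde a$. With $k=-\log\cos\theta$, we have $h=a-k$ and $|e^{-h}\widetilde{e^h}|\le e^k$.

Let $k_\pm\ge0$ be the positive and negative parts of $k-\av k$, and let $d$ be their common mean. They are Lipschitz functions of $\theta$, so the Cauchy--Riemann equations give $D(a,k_\pm)=\int_\T k_\pm\,d\theta=0$. By \eqref{doug},
\[
-D(k_+,k_-)=\frac1\pi\int_\T\int_\T\frac{k_+(\xi)k_-(\eta)}{|\xi-\eta|^2}|d\xi||d\eta|\ge\pi d^2 .
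\]
Hence $D(h)\ge D(a+k_-)+D(k_+)+2\pi d^2$. By \eqref{LM},
\[
\|e^h\|_p\|e^k\|_q\le\|e^{a+k_-}\|_p\|e^{k_+}\|_q\le\exp\Bigl(2d-\frac{p^*d^2}2+\frac{p^*D(h)}{4\pi}\Bigr).
\]
It remains to note that $2d-p^*d^2/2\le1$.
\end{proof}

\subsection{A uniform multiplier estimate}
Combined with Carleson's theorem, the following lemma makes \cite[Theorem 8.10]{BBC} uniform on bounded sets of $W_0^{1,2}$.

\begin{lem}\label{mult}
If $f\in W^{1,2}_0(\D)$ is real and $0<\rho<1$, the measure $\mu=e^f|dz|$ on $\T_\rho$ satisfies $[\mu]\le4\pi\exp(\|\nabla f\|_{L^2}^2/8\pi)$.
\end{lem}

\begin{proof}
The kernel in \eqref{carl} is the modulus of the derivative of an automorphism of $\D$. By conformal invariance, it suffices to bound $\int_\Gamma e^f|dz|$ for an arbitrary circle $\Gamma\subset\D$, say of center $z_0$ and radius $r$.

Extend $f$ by zero, so that it vanishes for $|z-z_0|\ge2$. Let $m$ be its mean on $\Gamma$, and let $D_\Gamma=D(f(z_0+r\,\cdot))$. Split $f$ into its radial part about $z_0$ and the remainder; these are orthogonal for the Dirichlet integral. The former has energy at least $2\pi m^2/\log(2/r)$. The latter has energy at least $D_\Gamma$ on each side of $\Gamma$. By \eqref{LM},
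\[
\int_\Gamma e^f|dz|\le2\pi r\,e^{m+D_\Gamma/4\pi}\le2\pi r\exp\Bigl(\frac{\|\nabla f\|^2_{L^2}}{8\pi}+m-\frac{m^2}{4\log(2/r)}\Bigr).
\]
The last two terms in the exponent add up to at most $\log(2/r)$.
\end{proof}

\end{document}
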